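# Transportation inequalities for bifurcating Markov chains: the best constant, and necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bitseki Penda, Escobar-Bach and Guillin proved that the first $N$ variables of a bifurcating Markov chain satisfy the transportation inequality $T_p$ with a constant of order $N^{2/p-1}$, provided the kernel is a Wasserstein contraction. We find the best constant under their hypotheses, for every $p\in[1,2]$ and every Lipschitz constant. We then characterize the individual chains that achieve the order $N^{2/p-1}$. For smooth positive kernels on a torus we give a necessary and sufficient condition for every $p\in(1,2]$. For these kernels and for nonlinear autoregressions, a dimension-free $T_2$ inequality holds if and only if the Fisher information about the root is summable over generations. For finite state spaces, non-reconstruction strictly below the Kesten–Stigum bound implies $T_1$ with a constant of order $N$.

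## 1. Introduction

### 1.1 Setting

Let $(E,d)$ be a Polish space and $P$ a Markov kernel from $E$ to $E^2$. Generation $n$ of the binary tree is $\mathbb G_n=\{0,1\}^n$. Generations $0,\dots,n$ contain $N=2^{n+1}-1$ vertices.

A *bifurcating Markov chain* $(X_v)$ starts from $X_\emptyset\sim\nu$. Given the σ-field $\mathcal F_n$ of generations $0,\dots,n$, the pairs $(X_{v0},X_{v1})$, $v\in\mathbb G_n$, are independent with laws $P(X_v,\cdot)$. We write:

- $\mathcal P^n$ for the law of generations $0,\dots,n$;
- $\mathcal P^n_x$ for the law of generations $1,\dots,n$ given $X_\emptyset=x$;
- $\mu^n_x$ for the law of generation $n$ given $X_\emptyset=x$.

Fix $p\in[1,2]$. Products carry the metric $(\sum_v d(x_v,y_v)^p)^{1/p}$, and $W_p$ is the associated Wasserstein distance. With $H$ the relative entropy, let $C_p(\mu)$ be the least $K$ such that
$$W_p(Q,\mu)^2\le 2K\,H(Q|\mu)\qquad\text{for all }Q .$$
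The hypothesis of [1] is
$$C_p(\nu)\le C,\qquad C_p(P(x,\cdot))\le C,\qquad W_p(P(x,\cdot),P(y,\cdot))\le q\,d(x,y)\quad\text{for all }x,y. \tag{$H_p$}$$
Throughout,
$$\beta=2^{1/p-1/2}.$$
Thus $\beta^{2n}\asymp N^{2/p-1}$, which is the order of $C_p$ for $N$ independent variables. Implied constants never depend on $n$ or on test functions.

### 1.2 Previous results

Following Marton [10] and Djellout, Guillin and Wu [4], Theorem 2.2 of [1] bounds $C_p(\mathcal P^n)$ under $(H_p)$. The bound is $CN^{2/p-1}/(1-q)^2$ for $q<1$, of order $N^{2/p+1}$ for $q=1$, and exponential in $N$ for $q>1$. For additive functionals only, [1] also finds the threshold $\sqrt2$.

The strongest related result I know is Shriver's [14], which follows work of Kontorovich [7]. It treats $p=1$ on any finite tree, for bounded $E$ and conditionally independent children with $b$-Lipschitz kernels. On the binary tree it gives $C_1(\mathcal P^n)=O(N)$ when $2b^2<1$, and this threshold is attained by the Ising model. In that setting, the $p=1$ growth rates in Theorem 1 below follow from [14] with $q=2b$.

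These results all rest on a one-step Lipschitz constant. In another direction, Martinelli, Sinclair and Weitz [9] showed that, for finite spin systems on trees, uniform spectral gap and log-Sobolev bounds are equivalent to variance and entropy mixing conditions respectively. Theorem 3 is in the same spirit.

### 1.3 New results

Put $\sigma_0=1$ and $\sigma_k=\beta^{k-1}$ for $k\ge1$, and let
$$B=\big(q^{j-k}\sigma_k\mathbf 1_{k\le j}\big)_{0\le j,k\le n},\qquad \Gamma_n=\|B\|_{\ell^2\to\ell^p}^2 .$$

**Theorem 1 (best constant).** *Under $(H_p)$ we have $C_p(\mathcal P^n)\le C\Gamma_n$. For all $p,q,C$, there is a Gaussian chain satisfying $(H_p)$ with equality for every $n$. Moreover,*
$$\Gamma_n\asymp\begin{cases}N^{2/p-1},& q<\beta,\\ N^{2/p-1}\log N,& q=\beta,\ p<2,\\ (\log N)^2,& q=1,\ p=2,\\ N^{2\log_2q},& q>\beta.\end{cases}$$

So the growth is always polynomial, and nothing more follows from $(H_p)$ alone. To go further, define
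$$L_m=\sup_{x\ne y}\frac{W_p(\mu_x^m,\mu_y^m)}{d(x,y)} .$$
Coupling the subtrees of generation $k$ independently gives
$$W_p(\mu_x^{k+m},\mu_y^{k+m})\le L_m\,W_p(\mu_x^k,\mu_y^k). \tag{1}$$
Hence $\rho_p:=\lim_m L_m^{1/m}=\inf_m L_m^{1/m}$ exists, and $\rho_p\le q$.

We consider two classes of kernels with a density $\kappa(x,y)$.

- **(T)** $E=(\mathbb R/\mathbb Z)^D$, and $\kappa$ is positive and $C^1$.
- **(R)** $E=\mathbb R^D$ and $(X_{v0},X_{v1})=f(X_v)+\xi_v$. Here $f$ is $C^1$ with bounded derivative. The $\xi_v$ are i.i.d., their law has $C_2<\infty$, and their density is $e^{-U}$ with $\nabla U$ Lipschitz.

In both classes $q$ may be arbitrarily large.

**Theorem 2 (characterization for $1<p\le2$).** *In class (T), let $1<p\le2$ and $C_p(\nu)<\infty$. Then*
$$C_p(\mathcal P^n)=O(N^{2/p-1})\iff \rho_p<\beta\iff L_m<\beta^m\text{ for some }m\ge1 .$$
*In all cases,*
$$\lim_{n\to\infty}\frac{\log C_p(\mathcal P^n)}{\log N}=2\log_2\max(\beta,\rho_p). \tag{2}$$

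Under $\mathbb P_x$, let $S=\nabla_x\log\kappa(x,(X_0,X_1))$. The largest Fisher information that generation $n$ carries about the root is
$$J_n=\sup_{x}\sup_{|e|=1}\ \mathbb E_x\Big[\mathbb E_x[e\cdot S\mid X_{\mathbb G_n}]^2\Big].$$

**Theorem 3 ($T_2$ and loss of information).** *In class (T) or (R), let $C=\sup_xC_2(P(x,\cdot))$. The following are equivalent.*

1. *$\sup_{x,n}C_2(\mathcal P_x^n)<\infty$.*
2. *The laws $\mathcal P^n_x$ satisfy a Poincaré inequality with a constant independent of $x$ and $n$.*
3. *$\rho_2<1$.*
4. *$\sum_nJ_n<\infty$.*
5. *$\prod_{k=1}^n(1+CJ_k)<n+1$ for some $n$.*

*If they hold and $C_2(\nu)<\infty$, then $C_p(\mathcal P^n)=O(N^{2/p-1})$ for all $p\in[1,2]$.*

Now let $E$ be finite with $|E|\ge2$ and the discrete metric, and let $p=1$. Let $M_0,M_1$ be the marginals of $P$, and put $M_v=M_{v_1}\cdots M_{v_n}$. With $\|z\|=\frac12\sum_a|z(a)|$, set
$$\ell_n=\max_{x,y}\sum_{v\in\mathbb G_n}\|(\delta_x-\delta_y)M_v\|,\qquad r=\lim_n\ell_n^{1/n},\qquad \tau_n=\max_{x,y}\|\mu_x^n-\mu_y^n\| .$$
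The number $r$ involves only single lineages. If $M_0=M_1$ has second eigenvalue $\lambda$, then $r=2|\lambda|$. *Non-reconstruction* means $\tau_n\to0$.

**Theorem 4 (finite state spaces).**

- *(a) If $\rho_1<\sqrt2$, then $C_1(\mathcal P^n)=O(N)$. If all entries of $P$ are positive, then (2) holds.*
- *(b) Non-reconstruction implies $\rho_1=r$.*
- *(c) If all entries of $P$ are positive and $r\ge\sqrt2$, then $C_1(\mathcal P^n)\gtrsim N\log N$.*

*In particular, for a positive kernel with non-reconstruction, $C_1(\mathcal P^n)=O(N)$ if and only if $r<\sqrt2$. When $M_0=M_1$, this reads $2|\lambda|^2<1$.*

For positive finite kernels, the only case in which I do not decide whether $C_1(\mathcal P^n)=O(N)$ is $r<\rho_1=\sqrt2$. Section 7 gives examples, including a chain covered by Theorem 4 for which Shriver's condition fails in every metric on $E$.

## 2. The best constant

**Lemma 5.** *Let $(Z_k)_{0\le k\le n}$ be a Markov chain with values in Polish spaces $(E_k,d_k)$ and kernels $K_k$. Suppose that the law of $Z_0$ has $C_p\le\gamma_0$, that $C_p(K_k(z,\cdot))\le\gamma_k$, and that each $K_k$ is $q$-Lipschitz for $W_p$. Then the law $\mu$ of the chain satisfies*
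$$C_p(\mu)\le\big\|(q^{j-k}\sqrt{\gamma_k}\,\mathbf 1_{k\le j})_{j,k}\big\|_{2\to p}^2 .$$

*Proof.* We use Marton's coupling. Let $Y\sim Q$ with $H(Q|\mu)<\infty$. Let $h_k$ be the relative entropy of the conditional law of $Y_k$ given $Y_{<k}$ with respect to $K_k(Y_{k-1},\cdot)$, where $K_0$ is the initial law. The chain rule gives $\sum_k\mathbb Eh_k=H(Q|\mu)$.

Construct $(Y_k,Z_k)$ successively, coupling the two conditional laws optimally. A measurable choice exists by [15, Corollary 5.22]. Put $u_k=\|d_k(Y_k,Z_k)\|_{L^p}$ and $u_{-1}=0$. The triangle inequality and $p\le2$ give
$$u_k\le\big\|\sqrt{2\gamma_kh_k}\big\|_{L^p}+qu_{k-1}\le\sqrt{2\gamma_k\mathbb Eh_k}+qu_{k-1}.$$
So $u_j\le\sum_{k\le j}q^{j-k}\sqrt{\gamma_k}\sqrt{2\mathbb Eh_k}$. Since $W_p(Q,\mu)\le\|u\|_p$, the lemma follows. ∎

Taking $q=0$ shows that a product of $m$ laws with $C_p\le C$ has $C_p\le Cm^{2/p-1}$.

**Proof of Theorem 1.** *Upper bound.* Let $Z_k$ be generation $k$. For $k\ge1$, its kernel is a product of $2^{k-1}$ copies of $P$. It is $q$-Lipschitz and has constant at most $C\sigma_k^2$. Apply Lemma 5.

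*Equality.* On $\mathbb R$, take $X_\emptyset\sim\mathcal N(0,C)$ and
$$X_{vi}=2^{-1/p}qX_v+\xi_{vi},$$
with independent $\xi_{vi}\sim\mathcal N(0,C\beta^{-2})$. Talagrand's Gaussian inequality and the bound $|\cdot|_p\le\beta|\cdot|_2$ on $\mathbb R^2$ give $(H_p)$.

Given $t\in\mathbb R^{n+1}$, shift the root by $t_0$ and each innovation of generation $k$ by $2^{-k/p}\sigma_kt_k$. The resulting law $Q$ has $H(Q|\mathcal P^n)=|t|_2^2/(2C)$. Each mean in generation $j$ moves by $2^{-j/p}(Bt)_j$. By Jensen's inequality, $W_p(Q,\mathcal P^n)\ge|Bt|_p$. Hence $C_p(\mathcal P^n)\ge C\Gamma_n$.

*Asymptotics.* Let $R_j$ be the Euclidean norm of row $j$ of $B$. Then
$$R_n\le\sqrt{\Gamma_n}\le\sum_{j\le n}R_j .$$
We have $R_j\asymp\max(q,\beta)^j$ if $q\ne\beta$, and $R_j\asymp\sqrt{j+1}\,\beta^j$ if $q=\beta$. This settles every case with $\max(q,\beta)>1$.

If $p=2$ and $q\le1$, then $1\le\sqrt{\Gamma_n}\le\sum_{k\le n}q^k$. For $q=1$, the all-ones vector gives $\Gamma_n\gtrsim n^2$. ∎

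For $0<\varepsilon\le1$, let $W_{p,\varepsilon}$ be the Wasserstein distance on generations $1,\dots,m$ for the metric
$$\Big(\sum_{|v|=m}d(x_v,y_v)^p+\varepsilon\sum_{0<|v|<m}d(x_v,y_v)^p\Big)^{1/p}.$$

**Lemma 6.** *Assume $(H_p)$ with any $q$. Suppose that for some $m$, $\varepsilon$ and $a\ne\beta$,*
$$W_{p,\varepsilon}(\mathcal P_x^m,\mathcal P_y^m)\le a^md(x,y)\quad\text{for all }x,y.$$
*Then $C_p(\mathcal P^n)\lesssim\max(a,\beta)^{2n}$, uniformly over initial laws with $C_p(\nu)\le C$. These include the Dirac masses.*

*Proof.* Let $Z_0$ be the root. Let $Z_k$ consist of generations $(k-1)m+1,\dots,km$, with weight $1$ on the last of them and $\varepsilon$ on the others. Its kernel is a product of $2^{(k-1)m}$ laws of the form $\mathcal P^m_x$. It is $a^m$-Lipschitz, and by Theorem 1 its constant is at most $C\Gamma_m\beta^{2(k-1)m}$.

Apply Lemma 5 and the matrix estimates above, with $(a^m,\beta^m)$ in place of $(q,\beta)$. Removing the weights costs a factor $\varepsilon^{-2/p}$. This proves the claim when $m$ divides $n$. Taking marginals gives the other values of $n$. ∎

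## 3. Tools for classes (T) and (R)

In Sections 3–5, $p>1$ and $s=p/(p-1)$. Test functions are bounded and $C^1$ with bounded gradient, and
$$\|\nabla F\|_s^s=\mathbb E\sum_v|\nabla_vF|^s .$$

In both classes $\sup_xC_2(P(x,\cdot))<\infty$. For (T) this follows from the log-Sobolev inequality on the torus, its stability under bounded perturbations [5], and the Otto–Villani theorem [12].

The map $x\mapsto\kappa(x,\cdot)$ is $C^1$ into $L^1$. In (R), $S=Df(x)^{\mathsf T}\nabla U(\xi_\emptyset)$ and the noise has Gaussian tails. So in both classes, for bounded measurable functions $F$ of generations $\ge1$,
$$\nabla_x\mathbb E_xF=\mathbb E_x[FS],\qquad \mathbb E_xS=0,\qquad\sup_x\mathbb E_x|S|^4<\infty .$$
In particular $|\mathbb E_x[FS]|^2\le J_1\operatorname{Var}_xF$. For functions of generation $n$ alone, the best constant in this inequality is $J_n$.

We use three standard facts. The second is Kuwada's duality [8].

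**(F1)** $\operatorname{Var}_\mu F\le C_p(\mu)\|\nabla F\|_s^2$.

**(F2)** Give a finite set $V$ of non-root vertices weights $w_v>0$. The law of $X_V$ under $\mathbb P_x$ is $a$-Lipschitz in $x$ for the weighted $W_p$ distance if and only if
$$|\mathbb E_x[FS]|\le a\Big(\mathbb E_x\sum_{v\in V}w_v^{-s/p}|\nabla_vF|^s\Big)^{1/s}\quad\text{for all }x\text{ and all }F=F(X_V).$$

**(F3)** If $G$ is a bounded function of generation $k+1$ and $g=\mathbb E[G|\mathcal F_k]$, then
$$\sum_{v\in\mathbb G_k}|\nabla_vg|^2\le J_1\operatorname{Var}(G|\mathcal F_k).$$

*Proof.* Integrating along the segments of an optimal coupling and applying Hölder's inequality gives
$$|\mu'F-\mu F|\le(\|\nabla F\|_{s}+o(1))\,W_p(\mu',\mu)\quad\text{as }W_p(\mu',\mu)\to0,$$
with the norm taken under $\mu$. The same holds with weights. This gives "only if" in (F2). It also gives (F1): take $F$ centred and $\mu'=(1+tF)\mu$, so that $H(\mu'|\mu)\sim\frac{t^2}2\operatorname{Var}_\mu F$.

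For "if" in (F2), the gradient bound extends to bounded Lipschitz $F$ by mollification, because the laws have densities. For bounded Lipschitz $\phi$, let $Q_t\phi$ be the Hopf–Lax evolution for the weighted cost $d^p/p$. It solves
$$\partial_tQ_t\phi=-\tfrac1s\sum_v w_v^{-s/p}|\nabla_vQ_t\phi|^s\quad\text{a.e.}$$
Along a shortest segment $(x_t)_{0\le t\le1}$ from $x$ to $y$, we therefore have
$$\frac{d}{dt}\mathbb E_{x_t}Q_t\phi\le\sup_{u\ge0}\Big(a\,d(x,y)u-\frac{u^s}{s}\Big)=\frac{a^pd(x,y)^p}{p}.$$
Integrate in $t$ and apply Kantorovich duality.

For (F3), we have $\sum_ve_v\cdot\nabla_vg=\mathbb E[G\sum_ve_v\cdot S_v\mid\mathcal F_k]$ for any vectors $e_v$. The scores $S_v$ are conditionally independent and centred, so Cauchy–Schwarz gives the claim. ∎

By (F1) and (F2), $P$ is $W_2$-Lipschitz. Hence $(H_p)$ holds with some $C,q$ whenever $C_p(\nu)<\infty$.

## 4. Proof of Theorem 3

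For a function $F$ of generations $1,\dots,n$, put
$$\mathcal A(F)=\mathbb E_x\sum_{|v|=n}|\nabla_vF|^2,\qquad\mathcal B(F)=\mathbb E_x\sum_{0<|v|<n}|\nabla_vF|^2 .$$
The next lemma extends the bound that defines $J_n$ to functions of the whole tree, at the price of a multiple of $\mathcal B$.

**Lemma 7.** *For all $n$ and $\eta>0$ there is $M<\infty$ such that, for all $x$ and $F$,*
$$|\mathbb E_x[FS]|\le(\sqrt{J_n}+\eta)\sqrt{\operatorname{Var}_xF}+M\sqrt{\mathcal B(F)} .$$

*Proof.* The case $n=1$ is immediate, so let $n\ge2$. Fix a unit vector $e$ and write $S$ for $e\cdot S$. Let $Y$ denote generations $1,\dots,n-1$, and let $Z$ denote generation $n$.

In (T), let $\Omega$ be the whole space. In (R), let $\Omega$ be the event that $Y$ and $Z$ each lie within distance $R$ of their values on the noise-free trajectory from $x$. Since $f$ is Lipschitz, the noise vector and the deviation from this trajectory have comparable norms, uniformly in $x$. This has two consequences.

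- $\sup_x\mathbb P_x(\Omega^c)\to0$ as $R\to\infty$.
- On $\Omega$, the joint density lies between two positive constants independent of $x$.

In both classes, therefore, the conditional law of $Y$ given $Z$ and $\Omega$ is comparable to the uniform law on a torus or a ball. It satisfies a Poincaré inequality with a constant $M_0$ independent of $x$ and $Z$.

Let $\pi=\mathbb P_x(\Omega|Z)$ and $t=\mathbb E_x[S\mathbf 1_\Omega|Z]/\pi$, with $t=0$ where $\pi=0$. Decompose
$$S=\mathbf 1_\Omega(S-t)+\tilde S,\qquad\tilde S=t\mathbf 1_\Omega+S\mathbf 1_{\Omega^c}.$$
The first term is supported on $\Omega$, is centred given $Z$, and has $L^2$ norm at most $\sqrt{J_1}$. The conditional Poincaré inequality gives
$$|\mathbb E_x[F\mathbf 1_\Omega(S-t)]|\le\sqrt{J_1M_0\mathcal B(F)} .$$

The term $\tilde S$ is centred. Put $\theta=\|S\|_4\,\mathbb P_x(\Omega^c)^{1/4}$. We have
$$\|\pi t\|_2\le\sqrt{J_n}+\theta,\qquad \pi t^2\le\mathbb E_x[S^2|Z],\qquad \mathbb E_x(1-\pi)^2\le\mathbb P_x(\Omega^c).$$
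Therefore
$$\mathbb E_x\tilde S^2=\mathbb E_x[\pi^2t^2]+\mathbb E_x[(1-\pi)\pi t^2]+\mathbb E_x[S^2\mathbf 1_{\Omega^c}]\le(\sqrt{J_n}+\theta)^2+2\theta^2 .$$
Choose $R$ large and apply Cauchy–Schwarz to $\mathbb E_x[F\tilde S]$. ∎

**Condition 1 implies 2.** This is (F1).

**Condition 2 implies 3.** The argument is Datko's [3]. The Poincaré inequality gives $|\mathbb E_x[FS]|^2\le K\|\nabla F\|_2^2$ for some $K\ge1$ independent of $x,n$. By (F2),
$$\sum_{k=1}^nW_2(\mu_x^k,\mu_y^k)^2\le W_2(\mathcal P_x^n,\mathcal P_y^n)^2\le K\,d(x,y)^2 .$$
In particular $L_k^2\le K$ for all $k\ge0$. By (1), each term on the left is then at least $K^{-1}W_2(\mu_x^n,\mu_y^n)^2$. Hence $L_n^2\le K^2/n$, which is less than $1$ for large $n$.

**Condition 3 implies 4.** Let $G$ be a bounded function of generation $n+1$, and let $g=\mathbb E[G|\mathcal F_n]$. By (F2) and (F3),
$$|\mathbb E_x[GS]|^2=|\mathbb E_x[gS]|^2\le L_n^2\|\nabla g\|_2^2\le L_n^2J_1\operatorname{Var}_xG .$$
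So $J_{n+1}\le J_1L_n^2$, which decays exponentially.

**Condition 4 implies 5.** The products are bounded.

**Condition 5 implies 1.** Let $c_n$ be the infimum of the numbers $c\ge0$ for which there is $M<\infty$ with
$$\operatorname{Var}_xF\le c\,\mathcal A(F)+M\mathcal B(F)$$
for all $x$ and all functions $F$ of generations $1,\dots,n$. Define $a_n$ in the same way, with $|\mathbb E_x[FS]|^2$ on the left. By (F1) and Lemma 7,
$$c_1\le C,\qquad a_n\le J_nc_n\quad\text{whenever }c_n<\infty. \tag{3}$$
We claim that
$$c_{n+1}\le c_n+Ca_n. \tag{4}$$

Take $c>c_n$ and $a>a_n$, and let $F$ depend on generations $1,\dots,n+1$. Given $\mathcal F_1$, the two subtrees are independent. Tensorization of variance gives
$$\mathbb E_x\operatorname{Var}(F|\mathcal F_1)\le c\,\mathcal A(F)+M\mathcal B(F).$$
Let $g(X_0,X_1)=\mathbb E[F|\mathcal F_1]$. For $i=0,1$,
$$\nabla_ig=\mathbb E[\nabla_iF|\mathcal F_1]+\mathbb E[FS_i|\mathcal F_1].$$
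Bound the second term by the definition of $a_n$ in subtree $i$, freezing the other subtree and then using Jensen's inequality. The first term is controlled by $\mathcal B(F)$. So for every $\eta>0$ there is $M'$ with
$$\operatorname{Var}_xg\le C\,\mathbb E_x|\nabla g|^2\le C(1+\eta)a\,\mathcal A(F)+M'\mathcal B(F).$$
Adding the two variances proves (4).

Let $\Pi_n=\prod_{k=1}^n(1+CJ_k)$ and $\Pi_0=1$. Induction with (3) and (4) gives
$$c_n\le C\Pi_{n-1},\qquad a_n\le\Pi_n-\Pi_{n-1}.$$
For the $n$ of condition 5, we get $a_1+\dots+a_n\le\Pi_n-1<n$. So $a_m<1$ for some $m$. There are then $a<1$ and $\varepsilon\in(0,1]$ such that
$$|\mathbb E_x[FS]|^2\le a^{2m}\big(\mathcal A(F)+\varepsilon^{-1}\mathcal B(F)\big)$$
for all functions $F$ of generations $1,\dots,m$.

By (F2), this is the hypothesis of Lemma 6 with $p=2$ and $a<\beta=1$. That lemma gives condition 1. After enlarging $C$, it also gives $\sup_nC_2(\mathcal P^n)<\infty$ whenever $C_2(\nu)<\infty$. Finally, $C_p(\mathcal P^n)\le N^{2/p-1}C_2(\mathcal P^n)$ by Hölder's inequality. ∎

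## 5. Proof of Theorem 2

Write $K_n=C_p(\mathcal P^n)$ and $\Theta=\max\kappa/\min\kappa$. For any two initial laws, the resulting laws of generations $\ge1$ have density ratio at most $\Theta$. Variances and gradient norms are therefore comparable across initial laws. Expectations without a subscript refer to $\nu$.

### 5.1 Upper bound

Fix $m$ and $x$. Let $F=F(Y,Z)$, where $Z$ is generation $m$ and $Y$ consists of generations $1,\dots,m-1$. Put $\bar F(Z)=\mathbb E_x[F|Z]$. In this subsection norms are taken under $\mathbb P_x$, and $M$ denotes constants that depend on $m$ but not on $x$ or $F$.

The conditional density $h(Y|Z)$ is bounded above and below and has bounded $Z$-gradient. Hence
$$\mathbb E_x[(F-\bar F)^2|Z]\le M\,\mathbb E_x[|\nabla_YF|^2|Z]$$
and
$$\nabla\bar F=\mathbb E_x[\nabla_ZF|Z]+\mathbb E_x[(F-\bar F)\nabla_Z\log h\mid Z].$$
Since $s\ge2$, it follows that $\|\nabla\bar F\|_s\le\|\nabla_ZF\|_s+M\|\nabla_YF\|_s$.

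Apply (F2) to $\bar F$ and Cauchy–Schwarz to $F-\bar F$. This gives
$$|\mathbb E_x[FS]|\le L_m\|\nabla_ZF\|_s+M\|\nabla_YF\|_s .$$
By Hölder's inequality and (F2),
$$W_{p,\varepsilon}(\mathcal P_x^m,\mathcal P_y^m)\le(L_m^p+\varepsilon M^p)^{1/p}d(x,y).$$
Given $a>\rho_p$ with $a\neq\beta$, choose $m$ with $L_m<a^m$, and then choose $\varepsilon$ small. Lemma 6 gives $K_n\lesssim\max(a,\beta)^{2n}$. In particular, $\rho_p<\beta$ implies $K_n=O(N^{2/p-1})$.

### 5.2 Lower bounds

For a function $F$ of generation $n$, let $[F]_t$ be the $L^t$ norm of $2^{n/2}|\nabla_vF|$, where $v$ is uniform in $\mathbb G_n$ and independent of the chain. Then
$$[F]_2=\|\nabla F\|_2,\qquad [F]_s=\beta^n\|\nabla F\|_s .$$
By (F1),
$$\operatorname{Var}F\le K_n\beta^{-2n}[F]_s^2. \tag{5}$$

For a function $G$ of generation $k\ge1$, and for $n\ge k$, define
$$G^{(n)}=2^{-(n-k)/2}\sum_{u\in\mathbb G_{n-k}}G\big((X_{uw})_{w\in\mathbb G_k}\big).$$
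The summands are independent given $\mathcal F_{n-k}$, so
$$\operatorname{Var}G^{(n)}\ge\Theta^{-1}\operatorname{Var}G,\qquad[G^{(n)}]_t\le\Theta[G]_t\quad(2\le t\le\infty). \tag{6}$$
Any fixed nonconstant $G$ now gives $K_n\gtrsim\beta^{2n}$.

Also $|\mathbb E_x[FS]|^2\lesssim\operatorname{Var}F\le K_n\|\nabla F\|_s^2$. So (F2) gives
$$K_n\gtrsim L_n^2\ge\rho_p^{2n}. \tag{7}$$
Together with Section 5.1, this proves (2).

### 5.3 The critical case

It remains to show that $K_n\lesssim\beta^{2n}$ forces $\rho_p<\beta$. For $p=2$, (F1) and the comparability of initial laws give condition 2 of Theorem 3, and hence $\rho_2<1$.

Let $p<2$, so that $s>2$. Suppose for a contradiction that $K_n\lesssim\beta^{2n}$ and $\rho_p\ge\beta$. By (5) and (7),
$$\beta^n\le L_n\lesssim\beta^n,\qquad\operatorname{Var}F\lesssim[F]_s^2. \tag{8}$$
We first find functions whose gradients are concentrated on small sets. We then add many of them to violate (8).

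**Step 1.** *There are functions $G_j$, each of a single generation $\ge1$, such that*
$$\inf_j\operatorname{Var}G_j>0,\qquad\sup_j[G_j]_s<\infty,\qquad[G_j]_2\to0 .$$

Fix $n\ge2$. Since $L_n\ge\beta^n$, (F2) provides $x$ and a function $F$ of generation $n$ with $|\mathbb E_x[FS]|=1$ and $[F]_s\lesssim1$. For $1\le k\le n$, let $F_k=\mathbb E[F|\mathcal F_k]$. This is a function of generation $k$. Since $|\mathbb E_x[F_kS]|=1$, we have $\operatorname{Var}F_k\gtrsim1$.

Apply (F2) in the subtree of $v\in\mathbb G_k$, with the other subtrees frozen. With Jensen's inequality this gives
$$|\nabla_vF_k|^s\le L_{n-k}^s\,\mathbb E\Big[\sum_{w\in\mathbb G_{n-k}}|\nabla_{vw}F|^s\Bigm|\mathcal F_k\Big].$$
Hence $[F_k]_s\le\beta^{k-n}L_{n-k}[F]_s\lesssim1$. On the other hand, (F3) and (8) give
$$\sum_{k=1}^{n-1}[F_k]_2^2\le J_1\sum_{k=1}^{n-1}\mathbb E\operatorname{Var}(F_{k+1}|\mathcal F_k)\le J_1\operatorname{Var}F\lesssim1 .$$
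So $[F_k]_2^2\lesssim1/n$ for some $k$. Take this $F_k$ as $G_n$.

**Step 2.** By (6), there are constants $c>0$ and $A<\infty$ such that, whenever $G_j^{(n)}$ is defined,
$$\operatorname{Var}G_j^{(n)}\ge c,\qquad 2^s[G_j^{(n)}]_s^s\le A-1 .$$
We claim that for each integer $m\ge0$ there are functions $\Phi_n$ of generation $n$, defined for all large $n$, with
$$\operatorname{Var}\Phi_n\ge cm,\qquad[\Phi_n]_s^s\le Am,\qquad R:=\sup_n[\Phi_n]_\infty<\infty .$$

For $m=0$, take $\Phi_n=0$. For the induction step we use
$$(a+b)^s\le a^s+2^sb^s+s(2R)^{s-1}b\qquad(0\le a\le R,\ b\ge0).$$
This is clear for $b\ge R$, and follows from the mean value theorem for $b<R$.

Choose $j$ with $s(2R)^{s-1}\Theta[G_j]_2\le1$. Put $\Phi_n'=\Phi_n\pm G_j^{(n)}$, choosing the sign so that the two terms have nonnegative covariance. Then $\operatorname{Var}\Phi'_n\ge c(m+1)$ and
$$[\Phi_n']_s^s\le Am+(A-1)+1=A(m+1).$$
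Also $\sup_n[\Phi_n']_\infty<\infty$ by (6). This proves the claim.

Now (8) gives $m\lesssim m^{2/s}$, with a constant independent of $m$. This is impossible because $s>2$. ∎

## 6. Proof of Theorem 4

Here $(H_1)$ holds automatically, by Pinsker's inequality. By the Bobkov–Götze theorem [2], every $1$-Lipschitz $F$ satisfies $\operatorname{Var}F\le C_1(\mathcal P^n)$. If $P$ is positive, comparison with the uniform law on $E^2$ gives
$$\operatorname{Var}_x\big(g_0(X_0)+g_1(X_1)\big)\gtrsim(\operatorname{osc}g_0)^2+(\operatorname{osc}g_1)^2. \tag{9}$$

Let $V$ be the space of zero-sum row vectors. Its unit ball is the convex hull of the vectors $\delta_x-\delta_y$. Hence $\ell_n$ is submultiplicative, $r$ exists, and $\ell_n\ge r^n$. Looking at one-site marginals gives $\ell_n\le L_n$, so $r\le\rho_1$.

**(a)** Extend an optimal coupling of $\mu_x^m$ and $\mu_y^m$ to a coupling of $\mathcal P_x^m$ and $\mathcal P_y^m$. This shows
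$$W_{1,\varepsilon}(\mathcal P_x^m,\mathcal P_y^m)\le(L_m+\varepsilon2^m)\,d(x,y).$$
As in Section 5.1, Lemma 6 gives $C_1(\mathcal P^n)\lesssim\max(a,\sqrt2)^{2n}$ for every $a>\rho_1$ with $a\ne\sqrt2$.

Now let $P$ be positive. By (9), the number of occurrences of a given state in generation $n$ has variance $\gtrsim2^n$. Next take a $1$-Lipschitz function attaining $L_{n-1}$ in Kantorovich duality, and apply it to the descendants of vertex $0$ in generation $n$. Its conditional mean given $X_0$ has oscillation $L_{n-1}$. Its variance is therefore $\gtrsim L_{n-1}^2\ge\rho_1^{2(n-1)}$. This proves (2).

**(b)** We linearize the recursion for $W_1$. Janson and Mossel [6] used a related linearization for a $\chi^2$-type distance.

Let $F$ be a $1$-Lipschitz function of generation $m+n$, and let $g(z)=\mathbb E[F\mid X_{\mathbb G_m}=z]$. Changing one coordinate of $z$ changes $g$ by at most $L_n$. A mixed second difference of $g$ is the integral of a function bounded by $L_n$ against some $\mu_b^n-\mu_{b'}^n$. Its absolute value is therefore at most $2\tau_nL_n$.

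Fix a configuration $o\in E^{\mathbb G_m}$. Let $g_v(a)$ be the change in $g(o)$ when coordinate $v$ is set to $a$. Then $\operatorname{osc}g_v\le L_n$, and telescoping gives
$$\Big|g(z)-g(o)-\sum_{v\in\mathbb G_m}g_v(z_v)\Big|\le\binom{2^m}{2}2\tau_nL_n\le4^m\tau_nL_n .$$
Integrate against $\mu_x^m-\mu_y^m$ and take the supremum over $F,x,y$. We obtain
$$L_{m+n}\le(\ell_m+2\cdot4^m\tau_n)\,L_n .$$
Iterating with $m$ fixed and using $\tau_n\to0$ gives $\rho_1^m\le\ell_m$. Hence $\rho_1\le r$.

**(c)** We first construct an invariant seminorm, as in the theory of joint spectral radii [13]. For $t>r$ and $z\in V$, let
$$\phi_t(z)=\sum_vt^{-|v|}\|zM_v\|,$$
where the sum runs over the whole tree. Then
$$\phi_t(z)=\|z\|+t^{-1}\big(\phi_t(zM_0)+\phi_t(zM_1)\big).$$
The maximum of $\phi_t$ on the unit ball is at least $|E|^{-2}\sum_k(r/t)^k$, which diverges as $t\downarrow r$. Divide by this maximum and pass to a subsequential limit. We get a nonzero seminorm $\phi\le\|\cdot\|$ with
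$$\phi(zM_0)+\phi(zM_1)=r\,\phi(z).$$

There is $K$ with the following property. For every $z\in V$ and $h>0$, some $u\in V$ satisfies $\|u\|\le Kh$ and $\phi(z+u)=\phi(z)+h$. Indeed, move radially outward in the finite-dimensional normed space $V/\ker\phi$, and lift the increment by a fixed linear section.

Starting from $z_\emptyset=0$, we can therefore choose $z_{vi}=z_vM_i+u_{vi}$ with
$$\|u_{vi}\|\le K2^{-|vi|/2},\qquad\phi(z_{vi})=\phi(z_vM_i)+2^{-|vi|/2}.$$
The sums $\Sigma_k=\sum_{|v|=k}\phi(z_v)$ satisfy $\Sigma_k=r\Sigma_{k-1}+2^{k/2}$. Since $r\ge\sqrt2$, we get $\Sigma_n\ge n2^{n/2}$.

For $w\in\mathbb G_n$, let $g_w$ be the indicator of $\{a:z_w(a)>0\}$. For $|v|<n$, let $g_v=M_0g_{v0}+M_1g_{v1}$. Then
$$n2^{n/2}\le\sum_{|w|=n}\langle z_w,g_w\rangle=\sum_{1\le|v|\le n}\langle u_v,g_v\rangle\le K\sqrt n\,\Big(\sum_{1\le|v|\le n}(\operatorname{osc}g_v)^2\Big)^{1/2}.$$

The function $F=\sum_{|w|=n}g_w(X_w)$ is $1$-Lipschitz, and $\mathbb E[F|\mathcal F_k]=\sum_{|v|=k}g_v(X_v)$. Summing the variances of the martingale increments and using (9) gives
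$$\operatorname{Var}F\gtrsim\sum_{1\le|v|\le n}(\operatorname{osc}g_v)^2\gtrsim n2^n .\qquad∎$$

## 7. Examples

**Arbitrarily large $q$.** Let $X_{vi}=f_i(X_v)+\xi_{vi}$ on $\mathbb R$, with independent standard Gaussian noise and $C^1$ Lipschitz functions $f_i$. Suppose that
$$\theta:=(\operatorname{osc}f_0+\operatorname{osc}f_1)/\sqrt{2\pi}<1 .$$
Maximal coupling along each edge shows that $\mu_x^n$ and $\mu^n_y$ are within $\theta^n$ in total variation. So for $|G|\le1$ depending on generation $n$, the oscillation of $\mathbb E[G|\mathcal F_1]$ is at most $4\theta^{n-1}$. Hence $\mathbb E_x[S|X_{\mathbb G_n}]$ is exponentially small in $L^1$, uniformly in $x$. It is also bounded in $L^4$, so $J_n$ decays exponentially.

Theorem 3 then gives a dimension-free $T_2$ inequality. This covers $f_0=f_1=\frac12\sin(Kx)$ for every $K$, whereas the bound of [1] is exponential in $N$ once $K>\sqrt2$.

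**One-step conditions can fail in every metric.** Let $E$ be the set of the $3906$ lines through the origin of $\mathbb F_5^6$. Let $M(x,\cdot)$ be uniform on the $781$ lines orthogonal to $x$, and let $P(x,\cdot)=M(x,\cdot)^{\otimes2}$. Two distinct rows of $M$ share $156$ points, so their total variation distance exceeds $4/5$.

For any metric on $E$, a closest pair of points shows that the Lipschitz constant of $M$ satisfies $b>4/5$. So $2b^2>1$, and neither [1] nor [14] gives a linear constant.

The matrix $M$ is symmetric, and $(781M)^2=625I+156\,\mathbf 1\mathbf 1^{\mathsf T}$. Its norm on mean-zero functions is thus $\lambda=25/781$. Let $u$ be the posterior density of a uniform root given generation $n$, with integrals and norms taken under the uniform law. For $n=1$ we have $\|u-1\|_2\le5$.

Bayes' rule gives $u=w/\int w$ with $w=(Mu_0)(Mu_1)$, where $u_0,u_1$ are the posteriors of the children given their own descendants. We have $Mu_i\le6$. If $\|u_i-1\|_2\le\delta\le5$, then
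$$\|w-1\|_2\le7\lambda\delta,\qquad\int w\ge1-\lambda^2\delta^2\ge\tfrac12 .$$
So $\|u-1\|_2\le14\lambda\delta\le\delta/2$, and non-reconstruction holds. Since $r=2\lambda<\sqrt2$, Theorem 4 gives $C_1(\mathcal P^n)=O(N)$.

**Non-reconstruction cannot be dropped from Theorem 4(b).** We adapt the secret-sharing idea of Mossel and Peres [11]. Let $E=\mathbb F_5^3$, and let $\alpha_{ij}$, $i,j\in\{0,1\}$, be the four nonzero elements of $\mathbb F_5$. A vertex in state $(a,b_0,b_1)$ draws a uniform $\zeta\in\mathbb F_5$ and gives child $i$ the state
$$(b_i,\ a+\alpha_{i0}\zeta,\ a+\alpha_{i1}\zeta).$$
Then $a_{vij}=a_v+\alpha_{ij}\zeta_v$.

Index the variables along a lineage by depth. The state at depth $4$ is a function of $(a_2,a_3,\zeta_2,\zeta_3)$, which is uniform whatever the initial state. So $r=0$.

On the other hand, two different values of $a_v$ force different values of $a$ at three or more grandchildren, whatever the noises are. Configurations of generation $2k$ arising from different values of $a_\emptyset$ are thus at distance at least $3^k$. So $\rho_1\ge\sqrt3$. For uniform $\nu$, the distance to the set of configurations compatible with $a_\emptyset=0$ has variance $\gtrsim9^k$. Hence $C_1(\mathcal P^n)\gtrsim N^{\log_23}$.
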